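\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\F{\mathcal F}
\def\Dist{\textsc{Distance}}
\def\Time{\textsc{Timetable}}

\title{Distances in the flip graph of a fixed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that computing distances in the flip graph of one fixed surface is NP-hard, provided that the surface has genus at least $16$ and at least $55$ punctures. In earlier hardness results for flip distance, the number of vertices is part of the input. We also show that flip geodesics can be forced to backtrack arbitrarily far in the curve graph of a subsurface.
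\end{abstract}

\section{Introduction}

Let $S$ be a compact orientable surface with a finite non-empty set of marked points, at least one of which lies on each boundary component. Marked points in the interior are called \emph{punctures}. A \emph{triangulation} of $S$ is a maximal collection of isotopy classes of essential arcs between marked points, with disjoint interiors. Replacing one diagonal of a quadrilateral by the other is a \emph{flip}. The \emph{flip graph} $\F(S)$ has a vertex for each triangulation and an edge for each flip, and we write $d$ for its path metric.

The flip graph is a locally finite model for the mapping class group, and its coarse geometry is well understood \cite{MM,GL}. Unlike a Cayley graph it involves no choices, and its fine structure is very rigid. Aramayona--Koberda--Parlier \cite{AKP} proved that, outside a short list of small surfaces, the only injective simplicial maps between flip graphs are those coming from embeddings of surfaces. By a theorem of Disarlo--Parlier \cite{DP}, the image of such a map contains every geodesic between two of its points. One might therefore hope that the exact metric on $\F(S)$ is as tractable as its large-scale geometry. We show that it is not.

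Fix $S$ and a base triangulation. The problem $\Dist(S)$ takes as input an integer $L$ and two triangulations $T,T'$, each given by a sequence of flips from the base triangulation, and asks whether $d(T,T')\le L$. The surface is not part of the input.

\begin{theorem}\label{main}
Let $S$ be a connected surface of genus at least $16$ with at least $55$ punctures. Then $\Dist(S)$ is NP-complete with respect to polynomial-time Turing reductions. In particular, distances in $\F(S)$ can be computed in polynomial time if and only if $\mathrm P=\mathrm{NP}$.
\end{theorem}

Flip distance is known to be NP-hard for planar point sets \cite{LP,Pi} and for simple polygons \cite{AMP}. Dorfer \cite{Do} recently proved the same for convex polygons, that is, for a disc with marked points on its boundary. All of these proofs encode an instance in the vertices, whose number grows without bound. The same is true of the strands in the theorem of Paterson--Razborov \cite{PR} on shortest braid words. In Theorem \ref{main}, every triangulation has the same number of arcs and the whole instance is encoded in a mapping class.

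Theorem \ref{main} contrasts with other natural problems on a fixed surface. For instance, distances in the curve graph can be computed in polynomial time \cite{BW}, and Mosher's automatic structure \cite{Mo} gives normal forms for flip sequences in quadratic time. Unless $\mathrm P=\mathrm{NP}$, no such structure can have geodesic normal forms.

The proof also has an unconditional consequence. Write $d_Z$ for the distance between projections to the curve graph of a subsurface $Z$.

\begin{corollary}\label{back}
Let $S$ be as in Theorem \ref{main}. There are a four-holed sphere $Z\subset S$ and a constant $K$ with the following property. For every $n$ there are triangulations $T,T'$ with $d_Z(T,T')\le K$ such that every geodesic from $T$ to $T'$ has a vertex $T''$ with $d_Z(T,T'')\ge n$.
\end{corollary}

So flip geodesics cannot be chosen to be uniform hierarchy paths in the sense of \cite{MM}. Rafi--Verberne \cite{RV} found geodesics that backtrack in the curve graph for a specially chosen generating set of the mapping class group of the five-punctured sphere.

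Here is the idea of the proof. A subsurface $Y$ without marked points must send its arcs out through its boundary components. Activity in the rest of the surface can make a given component expensive to use at a given time, and the arcs must then be moved to other components. There may be several cheapest ways to do this, and the choices multiply to a mapping class of $Y$ which the endpoints prescribe.

To make this precise, let $Y$ be a possibly disconnected surface whose components have negative Euler characteristic, with one marked point on each boundary component and no others. We call the boundary components \emph{holes}, and divide them into \emph{inner} and \emph{outer} holes, at least two of each. A triangulation \emph{hides} a hole if it contains a loop that cuts off an unpunctured annulus around it. Such an annulus is crossed by exactly two arcs.

A \emph{timetable} is a finite sequence of \emph{stages}, in which every hole is mentioned. A stage is either a set of holes, or a pair consisting of a set of inner holes and a set of outer holes. A path in $\F(Y)$ \emph{obeys} the timetable if each set can be assigned a time at which all its holes are hidden, so that the times for each stage are no later than those for the next. The two sets of a pair may come in either order. The problem $\Time(Y)$ takes two triangulations, a timetable and an integer $L$ in unary. It asks whether the triangulations are joined, up to Dehn twists about the holes, by a path of length at most $L$ that obeys the timetable.

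\begin{theorem}\label{clock}
Suppose $Y$ has $r$ holes. Let $\hat W$ be a sphere with $2r+4$ punctures and $r+1$ boundary components, each with one marked point. Let $S_Y$ be obtained by gluing $Y$ to $r$ of these components and forgetting the marked points on them. Then $\Time(Y)$ can be solved in polynomial time with oracles for $\Dist(\hat W)$ and $\Dist(S_Y)$.
\end{theorem}

\begin{theorem}\label{store}
Let $Y$ be the disjoint union of four five-holed spheres, each with one inner hole. Then $\Time(Y)$ is NP-hard under polynomial-time Turing reductions.
\end{theorem}

\begin{remark}
The constants in Theorem \ref{main} are surely not optimal. The proof uses both genus and punctures, and we do not know what happens for punctured spheres or for once-punctured surfaces.
\end{remark}

\section{Paths in $\F(S)$}\label{paths}

This section develops a version of subsurface projection \cite{MM} that loses no additive constants.

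\subsection{Projections and gluing}
Let $c$ be a multicurve dividing $S$ into a \emph{red} subsurface $X$ and a \emph{blue} subsurface $X'$, so that each component of $c$ has a different colour on either side. Components of $c$ may be parallel to $\partial S$. Let $\bar X$ be obtained from $X$ by shrinking each component of $c$ to a puncture, and $\hat X$ by putting one marked point on each component of $c$. All definitions below also apply with the colours exchanged.

Put $c$ in minimal position with respect to a triangulation $T$. It meets each triangle in \emph{strands} that cut off its vertices. Exactly one piece of the triangle, its \emph{core}, meets all three sides; the other pieces are \emph{bands}. When $c$ is shrunk, the red bands degenerate to arcs and the red cores become the triangles of a triangulation $T_X$ of $\bar X$. Thus each arc of $T_X$ comes from a possibly empty chain of red bands. A strand in the boundary of a core is a \emph{corner}, and has the colour of that core. The number of red corners on a component of $c$ is its \emph{red degree}. It equals the degree of the corresponding vertex of $T_X$.

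A blue corner borders a red band, so it sits on one end of an arc of $T_X$. Choose one blue corner on each component of $c$, called its \emph{marker}, and shrink only the rest of the component. The bands next to the markers survive as triangles. We obtain a triangulation $\hat T_X$ of $\hat X$, well defined up to twists about $c$. It hides a component $c_j$ exactly when $c_j$ has red degree one and the arc of $T_X$ at $c_j$ carries no other marker. If $c_j$ has red degree one and this arc ends at a marked point of $S$, then $T$ itself contains a loop parallel to $c_j$ on the red side.

Conversely, take triangulations of $\hat X$ and $\hat X'$, one of which hides $c_j$. Of the two arcs crossing the annulus, let $a$ be the one that the positive twist takes to the other. We \emph{glue} along $c_j$ by deleting these two arcs and prolonging along $a$ the arcs on the other side of $c_j$. If both triangulations hide $c_j$, the two ways of gluing agree. When every component is glued and the prolonged arcs all reach marked points of $S$, the result is a triangulation of $S$. A flip on either side that leaves the annuli in use intact is a flip of the glued triangulation.

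\subsection{Threads}
Consider a flip, and let $k$ be the number of strands of $c$ joining two opposite sides of its quadrilateral.
\begin{itemize}
\item If $k=0$, both cores lie in one piece of the quadrilateral, say a red one. Then $T_X$ undergoes a flip and $T_{X'}$ is unchanged. Two pairs of red corners merge and two red corners split. The flipped arc of $T_X$ carries no blue corner.
\item If $k=1$, the cores have different colours, and the two corners on this strand change places. We call the flip a \emph{crossing}.
\item If $k\ge2$, the order of the corners along $c$ is unchanged. For $k=2$, two corners of the same colour \emph{pass} each other on opposite sides of a band.
\end{itemize}
For $k\ge1$, neither $T_X$ nor $T_{X'}$ changes.

A \emph{thread} along a path in $\F(S)$ is a choice of corner at each time, of one colour and on one component of $c$, that follows the merging and splitting. If the markers are chosen along blue threads, then $\hat T_X$ describes a path in $\F(\hat X)$ modulo twists, which we call a \emph{red projection}. This path \emph{sees} a flip, meaning that it moves, in only three cases:
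\begin{itemize}
\item the flip is a flip of $T_X$;
\item it is a crossing involving a marker, on a component of red degree at least two (a \emph{marker move});
\item two markers pass each other.
\end{itemize}

\begin{lemma}\label{threads}
On each component of $c$ there are two threads of each colour that are distinct whenever the degree of that colour is at least two. For a path of length $n$, the resulting two red and two blue projections have total length at most $2n$.
\end{lemma}

\begin{proof}
Every corner can be followed both forwards and backwards in time. On a maximal time interval with degree at least two, therefore, no single corner meets all threads. Menger's theorem gives two disjoint threads on each such interval, and we join these up through the times of degree one.

If a crossing is seen by both red projections, then the blue degree is one, and neither blue projection sees it. The same holds with the colours exchanged. Any other flip is seen on at most one side. So each flip is seen at most twice.
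\end{proof}

Given a subsurface $Z$, colour it red and its complement blue, and choose threads as in Lemma \ref{threads}. For a flip $e$ of the path, let $w_Z(e)\in\{0,\frac12,1\}$ be the proportion of the two red projections in which $e$ is a flip of $T_Z$ or a marker move.

\begin{lemma}\label{weights}
If $Z_1,\dots,Z_n$ have disjoint interiors, then $\sum_i w_{Z_i}(e)\le1$.
\end{lemma}

\begin{proof}
If $w_Z(e)>0$, then one of the two triangles of the flip has its core in $Z$, and both do unless $e$ is a crossing for $Z$. So at most two terms are non-zero, and we may assume that $e$ is a crossing for both $Z$ and $Z'$. It suffices to show that $w_Z(e)=1$ implies $w_{Z'}(e)=0$.

Let $c\subset\partial Z$ and $c'\subset\partial Z'$ be the curves involved. If $w_Z(e)=1$, then $c$ has only one corner on the side away from $Z$. This corner lies in the triangle whose core is in $Z'$, and all other pieces adjacent to $c$ on that side are bands. The curve $c'$ starts parallel to $c$ in this triangle, and it must run through those bands until it closes up. Hence $c'$ has degree one on the side of $Z'$, so $w_{Z'}(e)=0$.
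\end{proof}

\begin{lemma}\label{commute}
Let $c$ be a single separating curve, and consider a path of length $n$ from $T$ to $T'$. Suppose that $T$ has red degree one and $T'$ has blue degree one. Then there is a path of length at most $n$ from $T$ to a twist of $T'$ about $c$ which first follows a blue projection, with the red side fixed, and then a red projection, with the blue side fixed. If both degrees are one at both ends, the two parts can be run in either order, with the same endpoints.
\end{lemma}

\begin{proof}
Take the shorter red and the shorter blue projection of Lemma \ref{threads}. The red projection hides $c$ at its start and the blue one hides $c$ at its end, so they can be glued in the stated order. Up to twists, $T$ and $T'$ are the gluings of their projections. In the last case both projections hide $c$ at both ends, and either order finishes at the gluing of the same two triangulations.
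\end{proof}

\subsection{Cells}
A \emph{cell} is an annulus $Z$ containing exactly two punctures $p,q$, whose boundary curves are essential or parallel to $\partial S$. Then $\bar Z$ is a sphere with four punctures $p,q,x,y$. We say that $Z$ is \emph{at rest} in $T$ if, in $T_Z$, both $x$ and $y$ have degree one and are joined to $p$ or $q$. In this case $T$ contains a loop in $Z$ parallel to each boundary curve, based at $p$ or $q$.

Every arc of $\bar Z$ misses a unique curve, its \emph{slope}, which is a vertex of the Farey graph. Inspecting the six types of triangulations of $\bar Z$ shows that there are two possibilities. Either there are two arcs of each of three pairwise adjacent slopes, or the triangulation is a \emph{diamond}. In a diamond, two \emph{long} arcs with the same endpoints cut $\bar Z$ into two once-punctured bigons. Their slopes are the two common neighbours of a pair of adjacent slopes $a,b$, and each of the other four arcs has slope $a$ or $b$.

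Identify slopes with $\mathbb Q\cup\{\infty\}$. For $n\in\mathbb Z$, call a diamond a $K_n$ if it has four arcs of slope $\infty$ and long arcs of slopes $n\pm1$. The description above gives the following facts.
\begin{enumerate}
\item[(a)] The finite slopes of a triangulation differ by at most $2$. Adjacent triangulations share a finite slope.
\item[(b)] A triangulation with finite slopes on both sides of $n$, but no arc of slope $n$, is a $K_n$.
\item[(c)] A flip of a $K_n$ either creates an arc of slope $n$, or performs a Dehn twist and gives a $K_{n\pm2}$.
\end{enumerate}

Choose curves $\gamma,\delta$ that meet twice and separate $p$ from $q$ and $x$ from $y$. Put $f_Z=t_\gamma^{6}t_\delta^{-6}$, $\gamma_{2i}=f_Z^i(\delta)$ and $\gamma_{2i+1}=f_Z^i(\gamma)$. For each $i$ there is a coordinate on slopes, the \emph{$i$-th coordinate}, in which
$$\gamma_{i-1}=0,\qquad \gamma_i=\infty,\qquad \gamma_{i+1}=12.$$
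Arcs of odd integer slope join $p$ to $q$ or $x$ to $y$. We give \emph{index} $i$ to $\gamma_i$ and to the slopes in $(0,12)$. Every slope has exactly one index, and $f_Z$ raises it by $2$. In the $i$-th coordinate, slopes of smaller index are at most $0$ and slopes of larger index are at least $12$. So by (a), the indices in one triangulation differ by at most $1$.

\begin{lemma}\label{cell}
Some triangulation of $\hat Z$ is joined to its image under $f_Z$, up to boundary twists, by a path of length $24$. On the other hand, there is a constant $C$ with the following property. Any sequence of flips and marker moves in $\bar Z$ that raises the index by $\Delta$ has at least $12\Delta-C$ steps. If $Z$ is never at rest, it has at least $\frac{25}2\Delta-C$ steps.
\end{lemma}

\begin{proof}
Start from a $K_0$ in the $i$-th coordinate whose long arcs join $p$ to $q$, with both boundary curves hidden. Six flips lead to a $K_{12}$. In each bigon, flipping the loop and then the two arcs of the annulus hides the boundary curve behind a loop at the other puncture. After these $12$ flips we have a $K_0$ in the next coordinate. Doing this twice proves the first statement.

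For the second, we discard a bounded number of indices at either end. Assign to each remaining index $i$ the slopes $\infty,1,2,\dots,11,-2,14$ of the $i$-th coordinate. No slope is assigned twice, since $-2$ and $14$ are half-integers in the neighbouring coordinates. We count the arcs with these slopes that occur in the sequence.

By (a) and (b), for each $n\in\{1,\dots,11\}$ either the slope $n$ or a $K_n$ occurs. If all eleven slopes occur, there are at least $11$ arcs. Otherwise some $K_n$ contributes four arcs of slope $\infty$, and no two consecutive slopes are missing. If $1$ is missing, the first triangulation with a finite slope above $1$ is a $K_1$. By (c) it is reached from a $K_{-1}$, so the slope $-2$ occurs. Likewise $14$ occurs if $11$ is missing. In all cases there are at least $10$ arcs.

Call $i$ \emph{tight} if there are exactly $10$. Then the finite assigned slopes that occur are $1,3,\dots,11$, each on one arc. These are the long arcs of a $K_2,K_4,\dots,K_{10}$, so they all have the same endpoints. If these endpoints are $p,q$, then $Z$ is at rest in the $K_2$.

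Each flip creates one arc, and each of the two markers moves at least once per index. This gives $12\Delta-C$ steps.

Now suppose that $Z$ is never at rest, and that $i$ and $i+1$ are both tight. Consider a triangulation containing the slopes $\gamma_i=\infty$ and $\gamma_{i+1}=12$. Its other slopes lie in $\{10,11,\frac{23}2,\frac{25}2,13,14\}$. By tightness only $11$ and $13$ occur, each on one arc, and these arcs join $x$ to $y$. So the triangulation is a diamond with these long arcs. In each of its bigons the arcs at $x$ have a single slope. Hence the marker at $x$ cannot move directly from slope $\gamma_i$ to slope $\gamma_{i+1}$.

By (a), an arc of index $j$ that shares triangulations both with an arc of index $j-1$ and with an arc of index $j+1$ has slope $\gamma_j$. So between first reaching index $i$ and first reaching index $i+2$, the marker at $x$ makes a move that we have not counted. Thus every pair of consecutive indices contributes an extra arc or an extra move.
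\end{proof}

\section{Proof of Theorem \ref{clock}}

Write $S_Y=W\cup Y$, and let $c_1,\dots,c_r$ be the holes. We will construct a geodesic in $\F(\hat W)$ that makes demands on the holes in a prescribed order. Throughout this section, $\bar d$ denotes distance modulo twists about the holes. Multitwists are undistorted \cite{FLM}, so $\bar d$ is the minimum of polynomially many ordinary distances. With the oracles we can therefore compute $\bar d$, and find geodesics one flip at a time.

\subsection{Tasks}
Fix a curve $o\subset W$ separating the inner holes from all other boundary components. We place the $2r+4$ punctures and choose cells as follows.
\begin{itemize}
\item For each $j$, the cell $P_j$ is a collar of $c_j$ containing two punctures $p_j,q_j$.
\item On each side of $o$ there are two more punctures $s,s'$, and a cell $C$ which is a collar of $o$ containing them.
\item The cell $D_j$ is a collar of $c_j$ containing $q_j$ and $s$. The cell $B_j$ is a collar of the other boundary curve of $P_j$, lies outside $P_j$, and contains $s$ and $s'$. Here $s,s'$ are on the same side of $o$ as $c_j$.
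\item The cell $N$ is a neighbourhood of $o$ containing both punctures named $s$.
\end{itemize}
We arrange that $D_j$ is the only other cell meeting the interior of $P_j$, and that $N$ is the only cell crossing $o$. Fix a triangulation $R$ of $\hat W$ in which every $P_j$ is at rest.

A \emph{phase} is a pair of finite sequences, one of inner holes and one of outer holes. Their entries are called \emph{demands}. A \emph{programme} is a sequence of phases in which every hole is demanded. We turn a programme into a word in the cells. A sequence $j_1,\dots,j_k$ becomes
$$C\,(B_{j_1}D_{j_1}B_{j_1})\,C\cdots C\,(B_{j_k}D_{j_k}B_{j_k})\,C,$$
using the cell $C$ on the appropriate side. A phase becomes the concatenation of its two words, and we put $N$ between consecutive phases. Finally, we insert one $P_j$ between any two consecutive occurrences of $D_j$.

Let $Z_1\cdots Z_n$ be the resulting word, and let $m$ be a large integer. A mapping class is \emph{admissible} if it has the form $g=g_1\cdots g_n$, where $g_i$ is the product of $f_{Z_i}^m$ and any multitwist about $\partial Z_i$. The $i$-th \emph{task} is the cell $g_1\cdots g_{i-1}(Z_i)$, with its translated index function. Let $\lambda_i(T)$ be the least index in the projection of $T$ to this cell.

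Let $\prec$ be the partial order generated by declaring $i\prec j$ when $i<j$ and the interiors of $Z_i$ and $Z_j$ meet. Exchanging adjacent disjoint letters of the word changes neither $g$ nor the tasks. In this way two tasks can be made adjacent if they are incomparable, or if one covers the other. So in either case the pair is a translate of the corresponding pair of cells. In particular, incomparable tasks are disjoint. If one task covers another, then their cells are distinct by construction, so the two tasks overlap.

We use Behrstock's inequality \cite[Theorem 4.3]{Be}: there is a constant $M$ such that for overlapping non-annular subsurfaces $Z,Z'$ and any marking $\mu$,
$$\min\{d_Z(\mu,\partial Z'),\ d_{Z'}(\mu,\partial Z)\}\le M.$$
It holds for triangulations as well, since there are finitely many up to homeomorphism.

\begin{lemma}\label{runs}
There is a constant $K$ such that the following holds for all large $m$. Let $g$ be admissible, and take a path from $R$ to $gR$ modulo twists about the holes. Then every task $i$ has a time interval, its \emph{run}, during which $\lambda_i$ increases by at least $2m-K$. If $i\prec j$, the run of $i$ ends no later than the run of $j$ begins.
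\end{lemma}

\begin{proof}
Suppose $j$ covers $i$. The boundary of task $j$ has index $2m+O(1)$ in task $i$, and the boundary of task $i$ has index $O(1)$ in task $j$. The index is Lipschitz on the Farey graph. So Behrstock's inequality gives a constant $K_0$ with
$$\lambda_j(T)>K_0\ \Longrightarrow\ \lambda_i(T)>2m-K_0.$$
For $m>K_0$ this extends to all $i\prec j$. Enlarging $K_0$, we have $\lambda_i(R)\le K_0$ for minimal $i$, and hence for all $i$. Similarly $\lambda_i(gR)>2m-K_0$ for all $i$.

Let the run of $i$ end at the first time when $\lambda_i>2m-K_0$, and let it begin just after the last earlier time when $\lambda_i\le K_0$. The implication above puts the runs in the right order.
\end{proof}

By Lemma \ref{cell}, there is a constant $C_0$ such that $R$ is joined to $gR$, for some admissible $g$, by an explicit path of length at most $n(24m+C_0)$.

\begin{lemma}\label{rest}
If $m$ is a sufficiently large multiple of $n$, then along any path as in Lemma \ref{runs} of length at most $n(24m+C_0)$, every task is at rest at some time during its run.
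\end{lemma}

\begin{proof}
The tasks whose runs contain a given flip are pairwise incomparable, hence disjoint. By Lemma \ref{weights}, the length of the path is at least the sum, over all tasks, of the weights of the flips in their runs. By Lemma \ref{cell}, each task contributes at least $24m-O(1)$, and a task that is never at rest contributes at least $25m-O(1)$. The latter is impossible when $m/n$ is large.
\end{proof}

We fix such an $m$, linear in $n$.

\subsection{Scheduling}
Choosing in each phase whether the inner or the outer sequence comes first puts the demands of a programme in a linear order. We call such an order a \emph{schedule}.

\begin{proposition}\label{schedule}
Given a programme, one can use the oracle to compute in polynomial time an admissible $g$, and the number $L_0=\bar d(R,gR)$, with the following property. For every schedule there is a path of length $L_0$ from $R$ to $gR$, and there are disjoint open time intervals, one for each demand and in the order of the schedule, such that each hole is hidden by a loop based at a puncture at all times outside the intervals of its own demands.
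\end{proposition}

\begin{proof}
Start with a path as in Lemma \ref{rest}, and choose a rest time $t_i$ in the run of each task. Allowing the path to idle, we may assume that $t_i<t_j$ whenever $i\prec j$. We regard the two ends of the path as rest times of additional $P_j$-tasks, before the first and after the last $D_j$-task.

Suppose two tasks lie on opposite sides of a common boundary curve $c$. At the rest time of either task, $c$ has degree one on its side. So Lemma \ref{commute} applies between the two rest times. It replaces this part of the path by one, no longer, along which the two tasks are at rest simultaneously. We call this \emph{synchronizing} them. The remainder of the path is moved by a twist about $c$, which replaces $g$ by another admissible class.

We apply this operation in two situations.
\begin{enumerate}
\item We synchronize each $P_j$-task with the two $B_j$-tasks lying between the same two $D_j$-tasks, first with the earlier and then with the later. Afterwards the $P_j$-task is fixed, and at rest, between the rest times of these two $B_j$-tasks. Each additional $P_j$-task is treated in the same way with its single $B_j$-task.
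\item In each phase, we synchronize the first inner $C$-task with the first outer one, and the last with the last. Between the two resulting times, Lemma \ref{commute} lets us run the inner and the outer side one after the other, in either order and with the same endpoints.
\end{enumerate}

We check that these operations do not disturb one another. In (1), the modified interval lies between the rest times of the two $D_j$-tasks. These are the only tasks that cover, or are covered by, the $P_j$-task. So every task with a rest time in the interval is incomparable with the $P_j$-task, and does not cross $c$. In (2), the interval lies between the rest times of the neighbouring $N$-tasks. A task with a rest time there is incomparable with the $C$-tasks of this phase on one side, so again it does not cross $c$. For the same reasons, a $P$-task that has already been fixed on an overlapping time interval does not cross $c$.

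The new path runs through the same projections on each side of $c$, in the same order. So rest times, and intervals on which a $P$-task is fixed, carry over to it. Comparable tasks with rest times in the modified interval lie on the same side of $c$, since they are linked by a chain of overlapping tasks that do not cross $c$. Their order is therefore preserved as well.

In the end, the hole $c_j$ is hidden by a loop at $p_j$ or $q_j$ except between the rest times of the two $B_j$-tasks that flank one of its $D_j$-tasks. These intervals are disjoint, and (2) puts them in the order of any given schedule. The resulting paths all have the same length and the same endpoint $g'R$, with $g'$ admissible.

These paths need not be geodesics for $g'$. If the oracle finds a shorter path from $R$ to $g'R$, we start again from that one. The length drops each time, so the process stops after polynomially many rounds. Each round takes polynomial time: the type of every flip, and hence every projection and thread, is read off from the normal coordinates of the relevant curves. These have polynomially many digits and can be followed along the path.
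\end{proof}

\subsection{The reduction}
Consider an instance of $\Time(Y)$, with triangulations $A,A'$ and bound $L$. We turn its timetable into a programme in which each set of holes is demanded in $2L+1$ successive \emph{rounds}. For a stage consisting of one set, each round is a phase that demands each of its holes once. A pair of sets becomes a single phase, whose inner and outer sequences each consist of $2L+1$ rounds.

Let $g$ and $L_0$ be given by Proposition \ref{schedule}. Let $T$ be the gluing of $R$ and $A$, and let $T'$ be the gluing of $gR$ and $A'$. Since $g$ is given as a word of polynomial length, $T$ and $T'$ can be written as flip sequences in polynomial time. Theorem \ref{clock} follows from:

\begin{claim}
The answer to the instance is yes if and only if $\bar d(T,T')\le L_0+L$.
\end{claim}

\begin{proof}
Suppose a path in $\F(Y)$ of length at most $L$ obeys the timetable. Choose the schedule that orders the two sets of each pair as this path does, and take the path in $\F(\hat W)$ given by Proposition \ref{schedule}. Between demands, the latter hides every hole, and we can glue and advance in $Y$. When the path in $Y$ reaches the time assigned to a set, we stop it and run through the demands for that set. During a demand on $c_j$, we glue along $c_j$ using the loop that hides it in $Y$. That loop is based on another hole, which is hidden in $\hat W$ by a loop at a puncture. So we obtain a path in $\F(S_Y)$ of length at most $L_0+L$.

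Conversely, take a path of length at most $L_0+L$ from $T$ to $T'$, modulo twists. Colour $W$ red and $Y$ blue. Both red projections have length at least $L_0$. By Lemma \ref{threads}, one blue projection $\beta$ has length at most $L$. It joins $A$ to $A'$. Fix also a red projection $\alpha$. At most $L$ flips are not seen by $\alpha$.

Apply Lemma \ref{runs} to $\alpha$, and give each round the smallest time interval containing the runs of its $D$-tasks. The $2L+1$ rounds of a set have no flips in common. So there is one in which every flip is seen by $\alpha$ and none by $\beta$. We show that the constant value of $\beta$ during this round hides every hole $c_j$ of the set. These rounds come in the order of the stages, so this will prove that $\beta$ obeys the timetable.

No arc of $T_W$ at $c_j$ survives the run of a $D_j$-task, because the index changes by more than $2$. Suppose $\beta$ does not hide $c_j$. There are two cases.

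If $c_j$ has blue degree at least two, consider a blue corner on $c_j$ other than the marker used by $\alpha$. It takes part in no crossing, since $\alpha$ would not see one. So the arc of $T_W$ on which it sits survives the round, a contradiction.

Otherwise, the arc of $T_Y$ at $c_j$ carries the marker that $\beta$ uses on another hole. This marker does not move, since $\beta$ is constant. It borders a blue band whose opposite side is a strand of $c_j$. That strand is not a corner, so it borders a red band and sits on an arc of $T_W$ at $c_j$. It can leave this arc only when the marker passes a red corner of $c_j$, and $\alpha$ does not see such a flip. Again an arc of $T_W$ at $c_j$ survives the round, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{store}}\label{sec:store}

We first study a single five-holed sphere. Its holes are called $0,0',1,2,3$, and $3$ is the inner one. We refer to the marked point on a hole by the name of the hole. A triangulation has $14$ arcs.

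\subsection{Equators}
Let $U$ be a set of one or two holes. A \emph{$U$-state} is a triangulation that hides all holes outside $U$. We call the holes in $U$ its \emph{anchors}. Every loop that hides a hole is based at an anchor. A \emph{frame} of a $U$-state consists of the two arcs at each hole outside $U$, together with one arc joining the anchors if $|U|=2$. When the holes are shrunk to points, a frame becomes a spanning tree.

Cut along a frame, and discard the triangle adjacent to each hole outside $U$. What remains is a polygon $\Pi$ in which each hole outside $U$ appears as exactly one vertex, and each anchor as exactly one side. Joining consecutive holes inside $\Pi$, and shrinking the holes, gives a closed curve through all five of them. This is the \emph{equator} of the frame. It bounds two discs. The one inside $\Pi$ is the \emph{free side}, and the other contains the tree.

If $|U|=2$, each hole outside $U$ is joined to one anchor. This divides the holes into two \emph{clusters}, each an interval of the equator.

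\begin{lemma}\label{transfer}
Let $T$ be a $\{u\}$-state and $T'$ a $V$-state, with $u\notin V$.
\begin{enumerate}
\item Every path from $T$ to $T'$ has length at least $15$.
\item If there is a path of length $15$, then $T'$ has a frame with the same equator as $T$ and the opposite free side.
\item Conversely, suppose $T'$ has such a frame. If $|V|=2$, suppose also that $T$ contains a loop separating the two clusters. Then, up to twists about the holes, there is a path of length $15$.
\end{enumerate}
\end{lemma}

The count in (1) is of the same kind as the one used for triangulations of a surface times an interval in \cite{JJST}.

\begin{proof}
All arcs of $T$ meet $u$, while $12$ arcs of $T'$ do not. Moreover, $T$ has three triangles with all their vertices at $u$, and $T'$ has none. A flip lowers the number of such triangles by at most one. When it does, it replaces a loop at $u$ by an arc with exactly one end at $u$; call these flips \emph{absorbing}. So there are at least $3$ absorbing flips and $12$ others, which proves (1).

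In a path of length $15$, every flip is absorbing or creates an arc of $T'$ that misses $u$. In particular, no loop at $u$ is created. Let $\Pi$ be the polygon of $T$. The four sides of the quadrilateral around a loop at $u$ all meet $u$, so each belongs to $T$ or to the boundary, or was created by an absorbing flip. By induction, every arc obtained by flipping a loop at $u$ lies in $\Pi$, as does every arc at $u$.

Now $T$ has six loops at $u$, and all are flipped. Three of these flips are not absorbing. They produce three distinct arcs of $T'$, each a diagonal of $\Pi$ between two holes other than $u$. A diagonal is determined by its endpoints. Hence at most one of the three ends at a given hole outside $V$, and at most one joins two anchors. There are exactly three possibilities in all, so each occurs.

The two arcs of $T'$ at $u$ also lie in $\Pi$, and bound a triangle with the side $u$. So we have found a frame of $T'$ whose tree lies in the closure of the free side of $T$. Each hole in $V$ lies between the two arcs of $T$ that end on it, and therefore faces the other side. This proves (2).

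For (3), perform three absorbing flips, starting from the loops that hide the holes of $V$. If $|V|=2$, do so without flipping the separating loop, and then flip that loop. Each hole outside $V\cup\{u\}$ now lies in a bigon joining $u$ to its anchor in $T'$. Three flips hide it behind a loop at that anchor. So far we have used $12$ flips if $|V|=1$, and $10$ if $|V|=2$. The arcs that miss $u$ now bound a polygon around the hole $u$, triangulated by arcs to $u$.

The triangulation $T'$ has $3$, respectively $5$, triangles with all their vertices in $V$. Removing these by one flip each, starting from the loop that hides $u$, leads to the same triangulation up to twists.
\end{proof}

\subsection{Steps}
Let $E$ and $E'$ be the equators of two frames of the same state with two anchors. The frames differ only in the arcs joining the anchors, and these arcs are disjoint. They cross the annulus between the clusters $I$ and $J$, so one is obtained from the other by sliding both ends in the same direction, each by at most a full turn. The two ends pass some initial holes of the intervals $I$ and $J$. We choose the direction so that passing all of $I$ is a positive Dehn twist about the curve separating the clusters; passing all of $J$ is then a negative one. Which end of each interval is the initial one is determined by the free side. We call such a change from $E$ to $E'$ a \emph{move}. If a hole is forgotten, a move remains a move.

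A \emph{step} is a move in which $I=\{0,0',i\}$, the end at $I$ passes exactly $0$ and $0'$, and the end at $J$ passes nothing. So $0$ and $0'$ are adjacent on $E$, and as a pair they change places with their neighbour $i$.

We now define a function that singles out the steps. For $\{i,j\}\subset\{1,2,3\}$, forget the third hole. The two curves that cross the equator twice and separate the four remaining holes into pairs form an edge of the Farey graph. Call a slope \emph{special} if it separates $\{0,0'\}$ from $\{i,j\}$. Let $\Lambda_{ij}$ be a function on Farey edges such that a positive half twist about an endpoint increases $\Lambda_{ij}$ by $2$ if that endpoint is special, and decreases it by $1$ otherwise. Such a function exists because every Farey triangle has exactly one special vertex, and the triangles form a tree. Put
$$\Lambda=\Lambda_{12}+\Lambda_{13}+\Lambda_{23},$$
regarded as a function on equators.

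\begin{lemma}\label{gain}
A move whose anchors lie in $\{1,2,3\}$ increases $\Lambda$ by at most $8$, with equality if and only if it is a step.
\end{lemma}

\begin{proof}
Consider the effect on four of the holes. If the clusters split them two and two, the Farey edge changes by at most two half twists, in either sense, about the curve between the clusters. Otherwise it changes by at most one half twist about an endpoint. So $\Lambda_{ij}$ gains at most $4$, and it gains more than $2$ only under a full positive twist about a special curve.

The holes $1,2,3$ do not all lie in one cluster, so this can happen for at most one pair. This gives the bound $8$. In the case of equality we may write $I=\{0,0',i\}$ and $J=\{j,k\}$, where the end at $I$ passes both $0$ and $0'$ and the end at $J$ passes nothing. If $i$ were passed as well, then $\Lambda_{ij}$ would not change. So the move is a step.

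Conversely, a step increases $\Lambda_{jk}$ by $4$. On the holes $0,0',i,j$ it rotates the first three by two thirds of a turn. In the braid group on three strands we have $(\sigma_1\sigma_2)^2=\sigma_1(\sigma_2\sigma_1\sigma_2)$, and the second factor preserves the Farey edge. So the effect is a positive half twist about the curve around $0$ and $0'$, and $\Lambda_{ij}$ gains $2$. The same holds for $\Lambda_{ik}$.
\end{proof}

Fix an equator $E_0$ on which the holes appear, going east, in the order $2,0,0',1,3$. Let $t$ be the Dehn twist about the curve around $0$ and $0'$ that crosses $E_0$ twice. It increases $\Lambda$ by $12$.

Steps preserve this curve, so we may regard the pair $0,0'$ as a point $*$ moving on a sphere with three punctures $1,2,3$. For one choice of free side, a step takes $*$ eastwards past its neighbour, through a certain hemisphere. For the other choice it takes $*$ westwards, through the other hemisphere, as one sees by rotating the sphere. A sequence of steps from $E_0$ thus traces a path. By the Birman exact sequence \cite{FM}, the final equator has the form $t^kE_0$ if and only if this path is a null-homotopic loop.

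Three consecutive steps in the same direction form a null-homotopic loop. Hence the inverse of a step is homotopic to two steps, and every element of the fundamental group $F$ is traced by a sequence of steps. An eastward step followed by a westward one traces a loop $x$ around the puncture $1$. Choose $y$ so that $F$ is free on $x,y$.

\subsection{Registers}
The \emph{register problem} concerns four registers with values in $F$, all initially trivial. Its input is a list of instructions of two kinds:
\begin{itemize}
\item multiply a given register on the right by a given word;
\item given two disjoint sets $\mathcal A,\mathcal B$ of registers of the same size, choose one of them and multiply each of its registers by $x$.
\end{itemize}
The question is whether the choices can be made so that all registers are trivial at the end. This is a variant of the subset sum problem in a product of free groups \cite{MNU,LZ}.

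\begin{lemma}\label{register}
The register problem is NP-hard.
\end{lemma}

\begin{proof}
We reduce from exact cover by $3$-sets \cite{GJ}. Here we are given three-element subsets $M_1,\dots,M_n$ of $\{1,\dots,3q\}$, and must decide whether $q$ of them form a partition. Let $d_k$ be the number of sets containing $k$.

The elements $y^jxy^{-j}$, which we call letters, freely generate a subgroup of $F$. By conjugating, we may replace $x$ in a choice by any letter, depending on the register. Take distinct letters $\xi_-$, $\xi_+$, $\eta_k$ for $1\le k\le3q$, and $\xi_{k,i}$ for $0<k<3q$ and $1\le i\le n$. Put $\xi_{0,i}=\xi_-$ and $\xi_{3q,i}=\xi_+$. Call the registers $G_0,G_1,H_0,H_1$, and read the index of $G_k$ modulo $2$.

First multiply $G_0$ by $\xi_-^q$. Then, for $k=1,\dots,3q$, go through $i=1,\dots,n$, upwards if $k$ is odd and downwards if $k$ is even. For each $i$, offer the following choice.
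\begin{itemize}
\item $\epsilon_{k,i}=1$: multiply $G_k$ by $\xi_{k,i}$, and if $k\in M_i$ also $H_1$ by $\eta_k$.
\item $\epsilon_{k,i}=0$: multiply $G_{k-1}$ by $\xi_{k-1,i}$, and if $k\in M_i$ also $H_0$ by $\eta_k$.
\end{itemize}
After each choice, multiply $G_{k-1}$ by $\xi_{k-1,i}^{-1}$. After the last $i$, multiply $H_1$ by $\eta_k^{-1}$ and $H_0$ by $\eta_k^{1-d_k}$. At the very end, multiply $G_{3q}$ by $\xi_+^{-q}$.

The $k$-th pass multiplies $G_k$ by $\prod_i\xi_{k,i}^{\epsilon_{k,i}}$ and $G_{k-1}$ by $\prod_i\xi_{k-1,i}^{-\epsilon_{k,i}}$. If all registers end up trivial, exponent sums show that $\epsilon_{k,i}$ does not depend on $k$, and that each $k$ lies in exactly one set with $\epsilon=1$. Conversely, the choices given by an exact cover make everything cancel, because consecutive passes run in opposite directions.
\end{proof}

\subsection{From registers to timetables}
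Let $Y$ have one five-holed sphere for each register. Given a list of instructions, we build a timetable, together with a list of anchor sets for each component. Each list starts with $\{0\}$. To \emph{append} a set $U$ to a component is to add it to that list, and to add to the timetable a stage consisting of the holes of this component outside $U$.

Before each two-element set, and at the very end, we append two or three singletons, alternating between $\{0\}$ and $\{0'\}$. The free side will change with each entry of the list. We choose the number of singletons so that a step at the two-element set goes in the desired direction.

For an instruction of the first kind, write the word as a sequence of steps. For each step, append a two-element subset of $\{1,2,3\}$ containing the hole to be passed.

An instruction of the second kind becomes two consecutive \emph{forks}, the first eastward and the second westward. A fork adds $\{1,3\}$, after the usual singletons, to the list of every component in $\mathcal A\cup\mathcal B$. It contributes three stages:
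\begin{enumerate}
\item the holes $0,0',2$ of the components in $\mathcal B$;
\item the pair whose inner set consists of the holes $3$, and whose outer set consists of the holes $0,0',2$, of the components in $\mathcal A\cup\mathcal B$;
\item the holes $0,0',2$ of the components in $\mathcal A$.
\end{enumerate}

Let $L$ be $15$ times the total number of consecutive pairs of entries in the four lists. Let $\sigma$ be the number of steps required by instructions of the first kind, plus $|\mathcal A|$ for each fork. The initial triangulation is a $\{0\}$-state with equator $E_0$ in each component. Given integers $k_1,\dots,k_4\ge0$ with $12\sum k_s=8\sigma$, choose a final triangulation as follows. In the $s$-th component it is a state for the last entry of the list, with equator $t^{k_s}E_0$ and with free side determined by the length of the list.

There are polynomially many choices of $(k_s)$. By Lemma \ref{register}, Theorem \ref{store} follows from:

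\begin{claim}
The registers can all be made trivial if and only if, for some $(k_s)$, a path of length at most $L$ joins these triangulations, up to twists about the holes, and obeys the timetable.
\end{claim}

\begin{proof}
Suppose there is such a path. In each component it passes through states for all the entries of the list, in order. Of any two consecutive entries, one is a singleton that is disjoint from the other. By Lemma \ref{transfer}(1), each transition takes exactly $15$ flips, and there are no other flips. In particular, in a fork, the components in $\mathcal B$ are stationary from stage (1) until the time of the outer set. Those in $\mathcal A$ are stationary from the time of the outer set until stage (3).

Apply Lemma \ref{transfer}(2) to each transition, backwards when necessary. The free side alternates, and the equator changes only at two-element entries, where it changes by a move.

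Consider a fork. If the time of the inner set is no later than that of the outer set, then the hole $3$ is hidden in the $\{1,3\}$-state of each component in $\mathcal B$. These are therefore $\{1\}$-states, and their equators do not change. Otherwise the same holds for $\mathcal A$. So at most $\sigma$ moves are made in all.

The sum of $\Lambda$ over the four components increases by $12\sum k_s=8\sigma$. By Lemma \ref{gain}, exactly $\sigma$ moves are made and all are steps. Thus every step belonging to an instruction of the first kind is taken. In each fork, either all components of $\mathcal A$ take a step or all components of $\mathcal B$ do.

The two forks of an instruction make the same choice. Otherwise some component would take only the westward step. It would pass the hole $2$, whereas the hole passed in a step is an anchor. So the steps trace an execution of the instructions. Since the final equators are $t^{k_s}E_0$, all registers end up trivial.

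Conversely, take a successful execution. The corresponding steps lead to equators $t^{k_s}E_0$, and $12\sum k_s=8\sigma$ by Lemma \ref{gain}. We realize each step by a state containing both of its frames. A component that does not move in a fork uses a $\{1\}$-state. By Lemma \ref{transfer}(3), each transition can be made with $15$ flips. The separating loops required there can be provided, since any two two-element entries are separated by at least two singletons.

It remains to place the times of the two sets in the middle stage of a fork. If $\mathcal A$ is chosen, we put the inner set first, while the components in $\mathcal A$ are still in their preceding singleton states. If $\mathcal B$ is chosen, we put the inner set last, after the components in $\mathcal B$ have reached their next singleton states. In either case all the required holes are hidden.
\end{proof}

\section{Proof of Theorem \ref{main}}

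The problem $\Dist(S)$ lies in NP. A geodesic is no longer than the two flip sequences in the input put together, and whether two flip sequences lead to the same triangulation can be decided in polynomial time \cite{Mo}.

For hardness, take $Y$ as in Theorem \ref{store}, so that $r=20$. Then $\hat W$ is a sphere with $21$ boundary components and $44$ punctures, and $S_Y$ has genus $16$, one boundary component and $44$ punctures. By Theorems \ref{clock} and \ref{store}, it suffices to reduce $\Dist(\hat W)$ and $\Dist(S_Y)$ to $\Dist(S)$.

Both surfaces can be cut out of $S$ along arcs. For $S_Y$ we use one separating loop based at a puncture. For $\hat W$ we use one separating loop and ten non-separating loops, based at eleven different punctures. This requires $44+11=55$ punctures in all.

Triangulating the complement identifies each of the two flip graphs with the subgraph of $\F(S)$ spanned by the triangulations containing a fixed collection of arcs; these are the embeddings of \cite{AKP}. By \cite[Theorem 1.1]{DP}, such a subgraph contains every geodesic between two of its vertices. So distances in both graphs can be read off from distances in $\F(S)$. This proves Theorem \ref{main}. \qed

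\begin{proof}[Proof of Corollary \ref{back}]
By the convexity theorem just quoted, we may work in $S_Y$. Let $Z$ be the first component of $Y$ with the pair of holes $0,0'$ cut off. Choose $w\in F$ whose point-pushing map is pseudo-Anosov on $Z$ \cite{FM}. Take the two instructions that multiply the first register by $w^N$ and then by $w^{-N}$. The proofs of Theorems \ref{store} and \ref{clock} give triangulations $T,T'$ with $d(T,T')\le L_0+L$. Their equators differ by a twist about $\partial Z$, so $d_Z(T,T')$ is bounded independently of $N$.

Any geodesic from $T$ to $T'$ has a projection to $Y$ of length at most $L$ that obeys the timetable. This projection must take all the steps. After the first instruction, its equator has been moved by the $N$-th power of a pseudo-Anosov map of $Z$. At that vertex $T''$ of the geodesic, $d_Z(T,T'')$ tends to infinity with $N$.
\end{proof}

\end{document}
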